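# Degrees of Freedom of Improper-Complex Second-Order Cyclostationary Signaling in Flat Time-Invariant Interference Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gain of improper-complex second-order cyclostationary (SOCS) Gaussian signaling is studied for interference networks with flat, time-invariant channels. With single antennas and interference treated as noise, proper-complex signaling yields one degree of freedom (DoF) in total, and the known improvements are constants such as 6/5 and 4/3. The gain is shown here to be unbounded. In almost every network of $G$ cells with $N$ antennas per base station and sufficiently many users, improper-complex SOCS signaling approaches $G(N-1/2)$ DoF, while no Gaussian signaling with interference treated as noise exceeds $G(N-1/2)+1/2$. All out-of-cell interference is removed by a linear-conjugate linear (LCL) pre-processor that uses no channel information. For $N=1$, the largest DoF that fixed pre-processors support with cycle period $M$ is $(1/4+o(1))\log_2M$. Finally, a constant DoF per cell is shown to require exponentially many users, even with global channel knowledge. In particular, the $K$-user interference channel yields $\mathcal O(\sqrt K)$ DoF for all cycle periods, and a bounded DoF if each user sends one stream.

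**Index Terms.** Degrees of freedom, FRESH filtering, improper-complex random process, interference alignment, second-order cyclostationarity.

## I. Introduction

An improper-complex signal is correlated with its complex conjugate, and a cyclostationary signal is correlated with frequency-shifted copies of itself. A receiver can use both kinds of redundancy through a linear-conjugate linear (LCL) frequency-shift (FRESH) filter [1]. Han and Cho [2] showed that the best input against improper-complex second-order cyclostationary (SOCS) Gaussian interference is, in general, itself improper-complex SOCS. Yeo and Cho [3] then showed that such signals can be handled by a fixed LCL pre-processor, the FRESH properizer, whose design needs only the cycle period. These works take the interference as given. They lead to a question about networks: if every transmitter may shape its impropriety and its cyclostationarity, how much is gained, and can a fixed pre-processor collect the gain?

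The question is cleanest on flat, time-invariant channels, which offer no time or frequency diversity. With single antennas, proper-complex Gaussian signaling yields one degree of freedom (DoF) for the whole network. Cadambe, Jafar, and Wang [4] combined impropriety with symbol extension to obtain 6/5 DoF on the three-user interference channel and 4/3 on the two-user X channel. Lameiro and Santamaría [5] obtained 4/3 for four users. With multiple antennas and no symbol extension, the alignment gain on the symmetric interference channel is at most two [6].

The known schemes whose DoF grows with the network rely on other resources. The scheme of Cadambe and Jafar [7] needs time or frequency variation, and the cellular scheme of Suh and Tse [8] needs frequency selectivity. Opportunistic alignment [9] needs a user population that grows with the signal-to-noise ratio (SNR). Real interference alignment [10] works on constant channels, but it uses non-Gaussian constellations and Diophantine properties of the gains.

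Little is known in the converse direction. For $K$ users and fixed diversity, the bounds of Li and Özgür [11] are linear in $K$. Sun and Luo [12] proved the bound $\sqrt{5K/4}$ when each user sends one stream, and asked whether order $\sqrt K$ is attainable in that case.

This paper considers $G$ mutually interfering cells, each with $U$ single-antenna users and a base station with $N$ antennas. The results are as follows.

1. For large but finite $U$, independent of the SNR, improper-complex SOCS signaling approaches $N-1/2$ DoF per cell. This is optimal among Gaussian inputs to within half a DoF for the entire network (Theorems 1 and 2). For $N=1$, the gain over proper-complex signaling is therefore about $G/2$. Each user needs only its own outgoing gains, and the pre-processors need no channel information.
2. For $N=1$, fixed pre-processors with cycle period $M$ support $(1/4+o(1))\log_2M$ DoF and no more (Theorem 3).
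3. For arbitrary receivers, cycle periods, and power control, the DoF is $\mathcal O(\min\{\sqrt{GU},\sqrt{G\log(2GU)}\})$ (Theorem 4). The exponential number of users in Theorem 1 is thus unavoidable.
4. If the number of streams per base station is bounded, so is the DoF (Theorem 5). This answers the question in [12] in the negative.

Several ingredients are borrowed. Beamforming with monomials in the channel gains comes from [7], and the alignment of many users in a fixed subspace comes from [8]. In [7], the monomials index the streams and the channel states index the time samples. Here the monomials index the time samples, and the different users supply the channel states. The converses use Macaulay's leading-term method, the norm minimization of Kempf and Ness [13], rank bounds by scaling in the spirit of [14], and the sparse-basis idea of [15].

Section II sets up the model. Section III gives the scheme and proves its optimality. Sections IV and V determine the roles of the cycle period and of the number of users, and Section VI concludes.

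The superscripts $^*$, $^{\mathcal T}$, and $^{\mathcal H}$ stand for conjugate, transpose, and conjugate transpose, and $\otimes$ is the Kronecker product. The spectral and the Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. Logarithms have base 2, and $[G]\triangleq\{1,\dots,G\}$. "Almost every channel" refers to the Lebesgue measure on the channel gains.

## II. Signal Model and Degrees of Freedom

This section defines the DoF of Gaussian SOCS signaling and bounds it by a quantity from linear algebra.

### A. Gaussian SOCS Signaling

There are $K=GU$ users, and user $k$ belongs to cell $\kappa(k)\in[G]$. Base station $i$ observes
$$Y_i[n]=\sum_{k=1}^K h_{ik}X_k[n]+W_i[n],$$
where $h_{ik}\in\mathbb C^N$ is constant and $W_i[n]$ is proper-complex white Gaussian noise with identity covariance. The case $U=1$ is the $K$-user interference channel.

The users are independent. User $k$ sends independent copies of a zero-mean, possibly improper Gaussian block $x_k\in\mathbb C^M$ with $\mathbf E\|x_k\|^2\le MP$. Its input is thus SOCS with cycle period $M$. Let $\bar R_k$ be the covariance matrix of the augmented vector $[x_k^{\mathcal T}\ x_k^{\mathcal H}]^{\mathcal T}$. The channel acts on this vector as
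$$H_{ik}\triangleq\begin{bmatrix}h_{ik}\otimes I_M&0\\0&h_{ik}^*\otimes I_M\end{bmatrix}.\tag{1}$$
Each base station decodes its own users and treats the others as noise. The resulting sum rate per sample is
$$\frac1{2M}\sum_{i=1}^G\log\frac{\det\big(I+\sum_kH_{ik}\bar R_kH_{ik}^{\mathcal H}\big)}{\det\big(I+\sum_{\kappa(k)\ne i}H_{ik}\bar R_kH_{ik}^{\mathcal H}\big)}.\tag{2}$$

**Definition 1.** Let $\mathsf R_M(P)$ be the maximum of (2) over the inputs. The DoF of Gaussian SOCS signaling is
$$D\triangleq\sup_M\ \limsup_{P\to\infty}\frac{\mathsf R_M(P)}{\log P}.$$
The same quantity for proper-complex inputs is denoted by $D_{\rm p}$.

The covariances may depend on all the gains and on $P$. Non-Gaussian schemes such as that of [10] are outside this definition.

### B. Linear Schemes

**Definition 2.** A *linear scheme of length $M$* consists of matrices $V_k\in\mathbb C^{2M\times d_k}$ and $F_i\in\mathbb C^{b_i\times 2NM}$, where $b_i=\sum_{\kappa(k)=i}d_k$, such that for every $i$
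$$F_iH_{ik}V_k=0\ \text{ if }\kappa(k)\ne i,\qquad\text{and}\qquad\big[F_iH_{ik}V_k\big]_{\kappa(k)=i}\ \text{ is nonsingular}.\tag{3}$$
User $k$ has $d_k$ streams, and the DoF of the scheme is $\sum_kd_k/(2M)$.

The next lemma shows that SNR-dependent covariances can be traded for a longer block.

**Lemma 1.** For every channel, $D$ is at most the supremum of the DoF of the linear schemes of all lengths.

*Proof:* Fix $M$ and write $x_k=\sqrt P A_ks_k$, where $s_k\in\mathbb R^{2M}$ is standard Gaussian and $\|A_k\|_F^2\le M$. Maximizing (2) amounts to maximizing a continuous rational function on a compact semialgebraic set. A maximizer can be chosen semialgebraically in $P$, and a bounded semialgebraic function of one variable has a convergent Puiseux expansion [16]. Hence there is $T\in\mathbb N$ such that, with $P=\epsilon^{-2T}$, the maximizing matrices $B_k=[A_k^{\mathcal T}\ A_k^{\mathcal H}]^{\mathcal T}$ are convergent power series in $\epsilon$.

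By the Smith normal form, the nonzero singular values of a power-series matrix $B(\epsilon)$ have exact orders $\epsilon^{\nu_1},\epsilon^{\nu_2},\dots$ for some integers $\nu_l\ge0$. Thus
$$\log\det(I+PBB^{\mathcal H})=\frac{\log P}{T}\sum_l\max(T-\nu_l,0)+\mathcal O(1).$$
The sum is the complex dimension of the image of $B$ acting on vectors of polynomials modulo $\epsilon^T$.

Let $\mathcal V_k\subset\mathbb C^{2M}\otimes\mathbb C^T$ be this image for $B_k$. The channel acts on it as the matrix (1) with $MT$ in place of $M$. Consequently,
$$\lim_{P\to\infty}\frac{\mathsf R_M(P)}{\log P}=\frac1{2MT}\sum_i\Big(\dim\sum_kH_{ik}\mathcal V_k-\dim\sum_{\kappa(k)\ne i}H_{ik}\mathcal V_k\Big).$$
In each cell, choose vectors from the spaces $\mathcal V_k$ whose images form a basis of the received space modulo the interference space. Let $F_i$ return the coordinates in that basis. This is a linear scheme of length $MT$ whose DoF equals the limit. ∎

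## III. Interference Cancellation by a Fixed LCL Pre-Processor

This section constructs signals that align at all foreign base stations at once, and then shows that the resulting DoF is essentially optimal.

### A. Signatures and Pre-Processor

Split $Y_i[n]$ into its $2N$ real components $Y_{i,0}[n],\dots,Y_{i,2N-1}[n]$. Let $a_{ik,0},\dots,a_{ik,2N-1}$ be the corresponding real components of $h_{ik}$, and put $t_{ik,r}\triangleq a_{ik,r}/a_{ik,0}$.

Fix an integer $m\ge2$ and let $M=m^{G(2N-1)}$. Label the base-$m$ digits of a time index $n\in\{0,\dots,M-1\}$ as $n_{i,r}$, where $i\in[G]$ and $r\in[2N-1]$. Let $\Delta_{i,r}$ be the place value of $n_{i,r}$.

**Definition 3.** In each block, user $k$ sends $X_k[n]=s_kv_k[n]$, where $s_k$ is a real Gaussian symbol and
$$v_k[n]\triangleq\prod_{i=1}^G\prod_{r=1}^{2N-1}\tau_{ik,r}^{\,n_{i,r}}.$$
Here $\tau_{ik,r}=t_{ik,r}$ if $i\ne\kappa(k)$, and $\tau_{ik,r}$ is a fixed real constant if $i=\kappa(k)$.

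**Definition 4.** The pre-processor of base station $i$ outputs
$$Z_{i,r}[n]\triangleq Y_{i,r}[n]-Y_{i,0}[n+\Delta_{i,r}]\tag{4}$$
for all $r\in[2N-1]$ and all $n$ with $n_{i,r}\le m-2$.

The operator (4) is LCL and involves no channel gain. It has
$$b\triangleq(2N-1)(1-1/m)M$$
real outputs per block.

**Theorem 1.** If $U\ge b$, the constants in Definition 3 can be fixed so that, for almost every channel, Definitions 3 and 4 give a linear scheme with $b$ streams per cell. In particular,
$$D\ge G\Big(N-\frac12\Big)\Big(1-\frac1m\Big).$$

*Proof:* If $n_{i,r}\le m-2$, adding $\Delta_{i,r}$ to $n$ produces no carry, so $v_k[n+\Delta_{i,r}]=\tau_{ik,r}v_k[n]$. The contribution of user $k$ to (4) is therefore
$$a_{ik,0}\,(t_{ik,r}-\tau_{ik,r})\,v_k[n]\,s_k.\tag{5}$$
It vanishes whenever $\kappa(k)\ne i$.

Activate $b$ users in each cell. For a user $k$ of cell $i$, regard its $2N-1$ ratios $t_{ik,r}$ and all of its numbers $\tau$ as independent variables. The $b$ polynomials $(t_{ik,r}-\tau_{ik,r})v_k[n]$, indexed by $(r,n)$, are linearly independent, because the monomial $t_{ik,r}v_k[n]$ occurs in only one of them.

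When $b$ linearly independent polynomials are evaluated at $b$ independent sets of variables, the resulting determinant is a nonzero polynomial. This follows by induction on $b$ from the Laplace expansion. Fix the in-cell constants so that the determinant of each cell remains a nonzero polynomial in the ratios $t$. For almost every channel, none of these determinants and none of the gains $a_{ik,0}$ vanishes.

Each base station then observes a nonsingular transform of its $b$ real symbols in Gaussian noise that does not depend on $P$. Its rate is at least $\frac b{2M}\log P-\mathcal O(1)$, which gives the stated bound. ∎

Although the interfering users may be arbitrarily numerous, they occupy only about one of the $2N$ real dimensions per sample at each base station.

### B. Optimality

The next bound shows that this one real dimension cannot be saved. It is uniform in the block length, so it applies to all Gaussian input processes, cyclostationary or not.

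**Theorem 2.** Suppose that the squared magnitudes of all channel coefficients lie in $[\alpha,\beta]$, where $0<\alpha\le1\le\beta$. Then, for all $U$, $M$, and $P$,
$$\mathsf R_M(P)\le\Big(G\big(N-\tfrac12\big)+\tfrac12\Big)\log(1+KP)+GN\log\frac\beta\alpha.$$
For proper-complex inputs, the factor multiplying $\log(1+KP)$ can be replaced by $G(N-1)+1$.

*Proof:* Let $R_k=\mathbf E\{x_kx_k^{\mathcal H}\}$, and for $S\subset[G]$ define
$$\phi(S)\triangleq\log\det\Big(I_M+\sum_{\kappa(k)\in S}R_k\Big).$$
The determinant of a positive definite matrix is at most the product of the determinants of its diagonal blocks. Using the $2N$ blocks of size $M$, the logarithm of each numerator in (2) is at most $2N(\phi([G])+M\log\beta)$.

If $A\succeq I$, every Schur complement of $A$ is $\succeq I$, so $\det A$ is at least any principal minor. Using the first block, the logarithm of the $i$th denominator in (2) is at least $\phi([G]\setminus\{i\})+M\log\alpha$.

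For $R\succeq0$, the difference $\log\det(A+R)-\log\det A$ is nonincreasing in $A\succ0$. Hence
$$\phi([G])-\phi([G]\setminus\{i\})\le\phi([i])-\phi([i-1]),$$
and summation over $i$ gives $\sum_i\phi([G]\setminus\{i\})\ge(G-1)\phi([G])$. Thus (2) is at most
$$\frac{2NG-(G-1)}{2M}\,\phi([G])+GN\log\frac\beta\alpha .$$
The power constraint gives $\phi([G])\le M\log(1+KP)$, which proves the first claim.

For proper-complex inputs, the matrix in each denominator is the direct sum of two conjugate matrices. The lower bound on its log-determinant then doubles, which proves the second claim. ∎

**Corollary 1.** For all $G$, $N$, and $\varepsilon>0$, all sufficiently large $U$, and almost every channel,
$$G\big(N-\tfrac12\big)-\varepsilon\le D\le G\big(N-\tfrac12\big)+\tfrac12,\qquad G(N-1)-\varepsilon\le D_{\rm p}\le G(N-1)+1.$$

*Proof:* Only the lower bound on $D_{\rm p}$ for $N\ge2$ remains. Repeat the proof of Theorem 1 with proper-complex symbols, using the $N$ complex antenna outputs in place of the $2N$ real components. ∎

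In a large network, impropriety is therefore worth half a DoF per cell. For $N=1$, it raises the total from one to about $G/2$.

### C. FRESH Form at Finite SNR

For $N=1$, the construction has a frequency-domain version whose rate can be evaluated at any SNR. Let $m$ be odd and $M=m^G$. Identify $\mu\in\{-\frac{m-1}2,\dots,\frac{m-1}2\}^G$ with bin $\sum_i\mu_im^{i-1}$ of the unitary discrete Fourier transform, and let $e_i$ be the $i$th unit vector. User $k$ sends the block with transform
$$\hat x_k[\mu]=s_k\prod_{i}\omega_{ik}^{\mu_i},$$
where $s_k$ is real Gaussian with variance $P$. Here $\omega_{ik}=h_{ik}/h_{ik}^*$ if $i\ne\kappa(k)$, and $\omega_{ik}=-h_{ik}/h_{ik}^*$ otherwise.

The bins with $\mu_i<\frac{m-1}2$ split into $(1-1/m)M/2$ pairs $\{\mu,-\mu-e_i\}$. For one bin of each pair, base station $i$ computes
$$\hat z_i[\mu]=\big(\hat y_i[\mu]-\hat y_i[-\mu-e_i]^*\big)/\sqrt2.\tag{6}$$
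Like the properizer of [3], the operator (6) combines the signal with a frequency-shifted copy of its conjugate and applies a fixed frequency mask.

**Proposition 1.** Let the phases of the gains be independent and uniform. Let the in-cell gains have unit magnitude and the others arbitrary nonzero magnitudes, and let $P=\rho/U$. As $U\to\infty$, the rate of each cell at the output of (6) converges almost surely to $\frac12(1-\frac1m)\log(1+2\rho)$.

*Proof:* Since $\hat x_k[-\mu]^*=\hat x_k[\mu]$, user $k$ contributes $(h_{ik}-h_{ik}^*\omega_{ik})\hat x_k[\mu]/\sqrt2$ to (6). This is zero for an out-of-cell user and $\sqrt2h_{ik}\hat x_k[\mu]$ for an in-cell user. The output noise is proper and white with unit variance.

The $(\mu,\mu')$ entry of the signal covariance matrix is $2\rho$ times the average, over the in-cell users, of the monomial in $(\omega_{1k},\dots,\omega_{Gk})$ with exponent $\mu-\mu'$. For the complementary covariance matrix, the factor is $-2\rho$ and the exponent is $\mu+\mu'+e_i$. The latter exponent is never zero, because only one bin of each pair is kept. By the law of large numbers, the two matrices tend to $2\rho I$ and to zero, which gives the stated rate. ∎

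For large $m$, this is the rate $\frac12\log(1+2\rho)$ that ergodic alignment [17] obtains from time variation.

## IV. Gain as a Function of the Cycle Period

Let $N=1$ throughout this section. With $m=2$, Theorem 1 gives $G/4=\frac14\log M$ DoF. It is now shown that no fixed pre-processors do asymptotically better.

### A. Counting Neighbors in a Lattice

The following is a two-set version of the edge-isoperimetric inequality of the cube.

**Lemma 2.** Let $\mathcal A,\mathcal B\subset\mathbb Z^s$ be finite sets with $n=|\mathcal A|+|\mathcal B|\ge2$. The number $E$ of pairs $(a,i)$ with $a\in\mathcal A$ and $a+e_i\in\mathcal B$ satisfies
$$E\le\frac n4\big(\log n+\sqrt{\log n}\big).$$

*Proof:* Fix $\gamma>0$. It is shown by induction on $|\mathcal A\cup\mathcal B|$ that, for $n\ge1$,
$$E\le\frac{1+\gamma}4\,n\log n+\frac{n\,x(1-x)}{4\gamma},\qquad x\triangleq\frac{|\mathcal A|}n.\tag{7}$$
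If the union is a single point, then $E=0$. Otherwise, a threshold on one coordinate divides it into nonempty lower and upper parts. Define $n_0,x_0$ and $n_1,x_1$ for these parts in the same way as $n,x$, and let $p=n_0/n$.

The pairs that cross the threshold form a matching from the lower part of $\mathcal A$ to the upper part of $\mathcal B$. Their number is at most
$$\min\{n_0x_0,\,n_1(1-x_1)\}\le(1-p)n_0x_0+pn_1(1-x_1)=np(1-p)(1+x_0-x_1).$$
Now use $x_0-x_1\le\gamma+(x_0-x_1)^2/(4\gamma)$. The binary entropy of $p$ is at least $4p(1-p)$, so
$$4np(1-p)\le n\log n-n_0\log n_0-n_1\log n_1.$$
The decomposition of variance gives
$$np(1-p)(x_0-x_1)^2=nx(1-x)-n_0x_0(1-x_0)-n_1x_1(1-x_1).$$
Adding the bounds (7) for the two parts proves (7) for the whole. The choice $\gamma=1/(2\sqrt{\log n})$ and the bound $x(1-x)\le1/4$ complete the proof. ∎

### B. Logarithmic Law

**Definition 5.** Let $F_1^0,\dots,F_G^0$ be matrices with $2M$ columns that do not depend on the channel. They *support* a linear scheme if $F_i^0H_{ik}V_k=0$ whenever $\kappa(k)\ne i$, and the rows of each $F_i$ lie in the row space of $F_i^0$.

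The fixed pre-processors must thus remove the out-of-cell interference. The transmitters and the post-processors may use all the gains.

**Theorem 3.** Let $N=1$. For any $G$, $U$, and fixed pre-processors, and for almost every channel, each supported linear scheme of length $M$ has DoF at most
$$1+\frac14\Big(\log(2M)+\sqrt{\log(2M)}\Big).$$
Conversely, suitable $G$, $U$, and fixed pre-processors support $(\frac14-o(1))\log M$ DoF as $M\to\infty$.

*Proof:* For the second claim, take $G=\lfloor\log M-\log\log M\rfloor$ and fill the block with $\lfloor M/2^G\rfloor$ copies of the scheme of Theorem 1 with $m=2$.

For the first claim, write $F_i^0=[F_i'\ F_i'']$, each part having $M$ columns. For $z\in\mathbb C^G$ and $0\le l\le G$, let
$$\mathcal N_l(z)\triangleq\{(v',v''):F_i'v'+z_iF_i''v''=0\ \text{ for all } i\le l\}.$$
Solving these equations over $\mathbb C(z)$ and clearing denominators gives polynomial matrices $B_l'(z)$ and $B_l''(z)$ with
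$$F_i'B_l'(z)=-z_iF_i''B_l''(z),\qquad i\le l.\tag{8}$$
Their stacked columns span $\mathcal N_l(z)$ for all $z$ outside the zero set $\mathcal Z$ of some nonzero polynomial. Let $\mathcal E_l'$ and $\mathcal E_l''$ be the spans of the columns of $B_l'(z)$ and of $B_l''(z)$ over all $z\notin\mathcal Z$. The spaces $\mathcal E_l\triangleq\mathcal E_l'\times\mathcal E_l''$ satisfy $\mathbb C^{2M}=\mathcal E_0\supset\mathcal E_1\supset\dots\supset\mathcal E_G$.

The set $\mathcal Z$ meets the unit torus in a null set. Hence, for almost every channel, $z^{(k)}\triangleq(h_{ik}^*/h_{ik})_{i\in[G]}$ lies outside $\mathcal Z$ for every $k$. If $\kappa(k)=i$, the columns of $V_k$ lie in $\mathcal N_{i-1}(z^{(k)})\subset\mathcal E_{i-1}$, and $H_{ik}$ preserves $\mathcal E_{i-1}$. Therefore
$$b_i\le\dim F_i^0\mathcal E_{i-1}\le\dim F_i^0\mathcal E_i+\dim\mathcal E_{i-1}-\dim\mathcal E_i,$$
and
$$\sum_ib_i\le2M+\sum_i\dim F_i^0\mathcal E_i.\tag{9}$$

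For a row vector $f\in\mathbb C^M$, form the rows of polynomials
$$\Phi'(f)=(fB_1',\dots,fB_G'),\qquad\Phi''(f)=(fB_1'',\dots,fB_G'').$$
A *term* is a position in such a row together with a monomial. Order the terms first by position, later positions being larger, and then lexicographically. By Gaussian elimination, a linear space of rows has exactly as many distinct leading terms as its dimension. Let $\mathcal A$ and $\mathcal B$ be the sets of leading terms of the nonzero rows $\Phi''(f)$ and $\Phi'(f)$, respectively. Each has at most $M$ elements.

Fix $i$, and call the part of a row with $l\ge i$ its *tail*. If $(f',f'')$ lies in the row space of $F_i^0$, then by (8) the tail of $\Phi'(f')$ is $-z_i$ times the tail of $\Phi''(f'')$. These tails vanish exactly when $(f',f'')$ annihilates $\mathcal E_i$. The tails of the rows $\Phi''(f'')$ thus form a space of dimension $\dim F_i^0\mathcal E_i$.

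The leading term $a$ of a nonzero tail in this space is the leading term of $\Phi''(f'')$, and $z_ia$ is that of $\Phi'(f')$. Hence
$$\dim F_i^0\mathcal E_i\le\big|\{a\in\mathcal A:z_ia\in\mathcal B\}\big|.$$
Regard the terms as points of $\mathbb Z^{G+1}$, with the position as the last coordinate. Lemma 2 then bounds the last sum in (9) by $\frac M2(\log(2M)+\sqrt{\log(2M)})$. Division by $2M$ gives the claim. ∎

## V. Limits for Networks with Few Users per Cell

The scheme of Section III uses a number of users that is exponential in $G$. This section shows that the requirement persists when every node knows every gain. The users may now be assigned to the cells in any manner, with $K\ge G$.

### A. Balanced Form of a Linear Scheme

Let $g_{ik}\in\mathbb C^{2N}$ collect the entries of $h_{ik}$ and $h_{ik}^*$. Both (1) and Definition 2 make sense for an arbitrary array $g=(g_{ik})$, with no conjugacy constraint.

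Given a linear scheme, split $F_i$ into $2N$ groups $F_i^{(r)}$ of $M$ columns. Let $V_k^{(r)}$ be the upper half of $V_k$ for $r\le N$ and the lower half for $r>N$. Let $\Gamma^{(r)}$ be the block matrix with blocks $\Gamma_{ik}^{(r)}=F_i^{(r)}V_k^{(r)}$. It is square, of size $d\triangleq\sum_kd_k$, and
$$\operatorname{rank}\Gamma^{(r)}\le M,\qquad\sum_rg_{ik,r}\Gamma_{ik}^{(r)}=0\quad\text{if }\kappa(k)\ne i.\tag{10}$$

The nonsingularity condition in (3) can be lost in a limit. It is therefore replaced by a closed condition.

**Definition 6.** A tuple $(\Gamma^{(r)})_r$ is *balanced* if, for all $i$ and all $k$, respectively,
$$\sum_{r,k}\Gamma_{ik}^{(r)}\Gamma_{ik}^{(r)\mathcal H}=I_{b_i}\qquad\text{and}\qquad\sum_{r,i}\Gamma_{ik}^{(r)\mathcal H}\Gamma_{ik}^{(r)}=I_{d_k}.$$

**Lemma 3.** Fix $M$ and $(d_k)$. If a linear scheme with these dimensions exists on a set of channels of positive measure, then for *every* array $g$ there is a balanced tuple satisfying (10).

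*Proof:* First suppose that a linear scheme exists for a given $g$. Act on its tuple by $\Gamma_{ik}^{(r)}\mapsto A_i\Gamma_{ik}^{(r)}B_k$, where $\prod_i|\det A_i|\prod_k|\det B_k|=1$. Property (10) holds on the closure of the orbit. By (3), the block matrix $[\sum_rg_{ik,r}\Gamma_{ik}^{(r)}]_{i,k}$ is nonsingular. The modulus of its determinant is constant on the closure, so the closure does not contain zero.

Choose a point of the closure that minimizes $e=\sum_r\|\Gamma^{(r)}\|_F^2$. Perturb it by $A_i=\exp(\epsilon S_i)$, where the $S_i$ are Hermitian with $\sum_i\operatorname{tr}S_i=0$. The vanishing of the derivative at $\epsilon=0$ shows that $\sum_{r,k}\Gamma_{ik}^{(r)}\Gamma_{ik}^{(r)\mathcal H}$ is a multiple of the identity, with a factor independent of $i$. Taking traces shows that the factor is $e/d$. The same holds for the block columns, so a scalar multiple of the minimizer is balanced.

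Next, let $\Omega$ be the set of arrays $g$ that admit a linear scheme with the given dimensions. It is constructible by Chevalley's theorem. Hence it is either dense or contained in the zero set of a nonzero polynomial. A nonzero polynomial in $(h,h^*)$ vanishes only on a null set of channels, so $\Omega$ is dense. The balanced tuples form a compact set, and (10) is a closed condition jointly in $g$ and the tuple. Passing to limits proves the claim for every $g$. ∎

Lemma 3 allows a generic channel to be replaced by any convenient array. The next lemma describes how the energy of a low-rank matrix is spread over its blocks.

**Lemma 4.** Let $\Gamma$ be a block matrix of rank at most $M$ whose block rows and block columns have spectral norm at most one, and let $e=\|\Gamma\|_F^2$. Let $\Theta$ be a real $G\times K$ matrix with entries in $[-1,1]$, whose distinct columns have inner products of modulus at most $\eta$. Then
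$$\Big(\sum_{i,k}\Theta_{ik}\|\Gamma_{ik}\|_F^2\Big)^2\le M\min\big\{\|\Theta\|^2M,\ GM+\eta e\big\}.$$

*Proof:* Take a compact singular value decomposition $\Gamma=A\Sigma B^{\mathcal H}$, and let $A_i$ and $B_k$ be the block rows of $A$ and $B$. Define the positive semidefinite matrices
$$Q_i=\Sigma^{1/2}A_i^{\mathcal H}A_i\Sigma^{1/2},\qquad P_k=\Sigma^{1/2}B_k^{\mathcal H}B_k\Sigma^{1/2}.$$
Then $\|\Gamma_{ik}\|_F^2=\operatorname{tr}(Q_iP_k)$ and $\sum_kP_k=\Sigma$.

Since $\|A_i\Sigma\|\le1$, we have $\|Q_i\|_F=\|A_i\Sigma A_i^{\mathcal H}\|_F\le\|A_i\|_F$. Thus $\sum_i\|Q_i\|_F^2\le M$, and likewise $\sum_k\|P_k\|_F^2\le M$. By the Cauchy–Schwarz inequality, the left side of the claim is at most
$$M\sum_i\Big\|\sum_k\Theta_{ik}P_k\Big\|_F^2=M\sum_{k,k'}[\Theta^{\mathcal T}\Theta]_{kk'}\operatorname{tr}(P_kP_{k'}).$$
The last sum is at most $\|\Theta\|^2\sum_k\|P_k\|_F^2\le\|\Theta\|^2M$. Alternatively, its diagonal terms contribute at most $GM$. Since $\operatorname{tr}(P_kP_{k'})\ge0$, the other terms contribute at most $\eta\|\sum_kP_k\|_F^2=\eta e$. ∎

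### B. Upper Bound for All Cycle Periods

**Theorem 4.** There is a constant $C_N$, depending only on $N$, such that for almost every channel both $D$ and the DoF of every linear scheme are at most
$$C_N\min\big\{\sqrt K,\ \sqrt{G\log(2K)}\big\}.$$

*Proof:* There are countably many choices of $M$ and $(d_k)$. By Lemma 1, it suffices to bound $d/(2M)$ for each choice that is feasible on a set of positive measure.

Draw independent uniform labels $\sigma_{ik}\in[2N]$, and for $r\in[2N]$ define
$$\Theta_{ik}^{(r)}=\frac1{2N}-\mathbf 1\{\kappa(k)\ne i,\ \sigma_{ik}=r\}.$$
Each column of $\Theta^{(r)}$ has one deterministic entry, and these entries form a matrix of norm at most $\sqrt K$. The other entries are independent, have zero mean, and are bounded by one. The matrix they form has expected norm $\mathcal O(\sqrt G+\sqrt K)$ [18, Theorem 4.4.5].

The inner product of two distinct columns is a sum of $G$ independent terms bounded by one, and its mean is at most one. By Markov's and Hoeffding's inequalities and a union bound, the labels can therefore be fixed so that, for every $r$,
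$$\|\Theta^{(r)}\|\le c_N\sqrt K\qquad\text{and}\qquad\eta\le c_N\sqrt{G\log(2K)},\tag{11}$$
where $\eta$ is as in Lemma 4 and $c_N$ depends only on $N$.

Apply Lemma 3 with $g_{ik}$ equal to the $\sigma_{ik}$th unit vector. The balanced tuple has total energy $d$, so some member $\Gamma=\Gamma^{(r)}$ has energy $e\ge d/(2N)$. Its block rows and columns have norm at most one. By (10), $\Gamma_{ik}=0$ whenever $\kappa(k)\ne i$ and $\sigma_{ik}=r$. Hence
$$\sum_{i,k}\Theta_{ik}^{(r)}\|\Gamma_{ik}\|_F^2=\frac e{2N}.$$
Lemma 4 now gives
$$\frac eM\le\min\big\{2N\|\Theta^{(r)}\|,\ 2N\sqrt G+4N^2\eta\big\}.$$
Since $d/(2M)\le Ne/M$, the bounds (11) finish the proof. ∎

**Corollary 2.** For almost every channel, the following hold.

1. The $K$-user interference channel has $D\le C_N\sqrt K$.
2. If $D\ge\varepsilon G$, then $2GU\ge2^{\varepsilon^2G/C_N^2}$.
3. A linear scheme of length $M$ has DoF at most $\min\{2C_N^2M,\ C_N\sqrt{G\log(4NGM)}\}$.

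*Proof:* The first two statements are special cases of Theorem 4. For the third, note that Theorem 4 holds simultaneously for the finitely many subnetworks. Apply it to the subnetwork of active users and their cells, which has at most $d\le2NGM$ users. The first bound reads $d/(2M)\le C_N\sqrt d$, which gives $d/(2M)\le2C_N^2M$. The second bound gives the other term. ∎

Together with Theorem 1, this shows that, for fixed $N$, a linear scheme with DoF proportional to $G$ needs $2^{\Omega(G)}$ users per cell and length $2^{\Omega(G)}$, and that $2^{\mathcal O(G)}$ of each suffices. For $N=1$, both ingredients are needed for an unbounded gain. Proper-complex signaling gives one DoF for every cycle period, and linear schemes of a fixed length give a bounded DoF.

### C. Upper Bound for Few Streams

The scheme of Section III also needs many streams at each base station. This is unavoidable as well.

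**Theorem 5.** For almost every channel, a linear scheme with $b_i\le b$ for all $i$ has DoF at most $8N^2b^2$, regardless of $G$, $K$, and $M$.

*Proof:* For almost every channel, the entries of $g$ are algebraically independent over $\mathbb Q$. Normalize each $F_i$ so that the nonsingular matrix in (3) is the identity. The rows and the columns of each $\Gamma^{(r)}$ are then indexed by the $d$ streams, and every diagonal position is nonzero in some $\Gamma^{(r)}$.

Put $\lambda=8Nb^2$. Choose a set $S$ of streams that maximizes
$$|S|-\lambda\sum_r\operatorname{rank}\Gamma_S^{(r)},\tag{12}$$
where $\Gamma_S^{(r)}$ is the principal submatrix on $S$. By maximality, deleting $q$ rows of $\Gamma_S^{(r)}$ lowers its rank by at most $q/\lambda$, since this holds even if the corresponding columns are also deleted. By Edmonds' base-packing theorem [19], this condition implies that $\Gamma_S^{(r)}$ has $\lambda$ disjoint row bases. In the same way, it has $\lambda$ disjoint column bases.

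Let $E$ be the number of positions in $S\times S$ that are nonzero in some $\Gamma^{(r)}$. A nonzero column has a nonzero entry in every row basis, so
$$E\ge\lambda|S|.\tag{13}$$

Let $\mathbb F$ be the field generated over $\mathbb Q$ by the entries of all the $\Gamma_S^{(r)}$, and let $\theta$ be its transcendence degree. Each of these matrices has a row basis and a column basis with at most $E/\lambda$ nonzero entries each. A matrix is a rational function of a row basis and a column basis. Hence $\theta\le4NE/\lambda=E/(2b^2)$.

On the other hand, at most $b|S|$ of the $E$ positions belong to in-cell links, and each link accounts for at most $b^2$ positions. For at least $(E-b|S|)/b^2$ links, (10) therefore gives a nontrivial linear relation over $\mathbb F$ among the entries of $g_{ik}$. Different links involve disjoint sets of entries, so algebraic independence forces $\theta\ge(E-b|S|)/b^2$.

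The two bounds on $\theta$ give $E\le2b|S|$. Since $\lambda>2b$, (13) forces $S=\emptyset$. The maximum of (12) is thus zero. Evaluating (12) on the set of all streams gives $d\le2NM\lambda$, that is, $d/(2M)\le8N^2b^2$. ∎

The proofs of Theorems 4 and 5 use only the fact that each channel matrix is a generic combination of $2N$ fixed matrices. They apply, with $2N$ replaced by $L$, to linear schemes in the model of diversity order $L$ in [12]. For single-antenna users with one stream each, the last proof bounds the DoF in that model by $4L^2$. Order $\sqrt K$ is therefore not attainable with one stream per user and fixed diversity order.

## VI. Conclusions

Impropriety and cyclostationarity together give Gaussian signaling an unbounded gain on flat, time-invariant channels. With enough users per cell, the interference from an arbitrarily large network costs each base station half a DoF, and this cost is optimal to within half a DoF for the whole network. A pre-processor with no channel information suffices. For single antennas, the best gain that such pre-processors support is $(1/4+o(1))\log_2M$. The exponential number of users and the exponential cycle period are necessary for linear schemes, so the construction establishes a fundamental limit and is not a practical design for large $G$.

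Two questions are not settled here. For the $K$-user interference channel with arbitrarily many streams, it remains open whether the DoF is bounded, as only $\mathcal O(\sqrt K)$ is proved. It also remains open whether the logarithmic law holds when the pre-processors may depend on the channel.
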